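\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16cm,top=2cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[2]{(#1\,|\,#2)}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\ind}{ind}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

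\title{Spectral multiplicity, convex hypersurfaces and reduction for Toeplitz operators on CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a self-adjoint Toeplitz operator of order zero, with principal symbol $f$, on a compact embeddable strictly pseudoconvex CR manifold. We relate the spectral theory of $T$ at a regular value $\lambda$ to the contact geometry of the hypersurface $\{f=\lambda\}$. If its characteristic foliation is not chain recurrent, then $T$ has Lebesgue spectrum of infinite multiplicity near $\lambda$. The hypersurface is convex in the sense of Giroux exactly when $T$ satisfies a uniform estimate with loss of one derivative near $\lambda$. In that case we determine the generalized eigenspaces: restriction maps them to the Hardy space of the dividing set by a Fredholm operator of index zero. Thus quantization commutes with reduction by the Toeplitz operator itself, with no symmetry assumption. On the circle this statement becomes the multiplicity formula of Ismagilov and Rosenblum.
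\end{abstract}

\tableofcontents

\section{Introduction}

On the circle, the spectral theory of self-adjoint Toeplitz operators was settled in the 1960s. If the symbol $f$ is not constant, the spectrum is absolutely continuous \cite{R1}. Its multiplicity at $\lambda$ is the number of arcs of the set $\{f<\lambda\}$ \cite{Is,R2}. See \cite{SY} for a recent account. The proofs rest on the factorization of the symbol, which is not available in several variables. The first statement is in fact false there: on the sphere in $\C^2$, the Toeplitz operator with symbol $|z_1|^2$ is diagonal in the basis of monomials.

Boutet de Monvel and Guillemin \cite{BG} developed the symbolic calculus of Toeplitz operators on CR manifolds and studied the discrete spectrum of elliptic operators of positive order. For an operator $T$ of order zero, Galasso and Hsiao \cite{GH} described the kernel of $\tau(T)$ for smooth $\tau$. They counted eigenvalues in the presence of a transversal circle action, and they compared spectral subspaces before and after reduction by a compact group. The smooth functional calculus does not determine the spectral type, and a transversal circle action forces the spectrum to be pure point. So two basic questions remain. When does $T$ have continuous spectrum? And what is the eigenspace at a point of that spectrum?

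We show that both questions lead to the theory of convex hypersurfaces in contact topology \cite{Gi}. The main result, Theorem~\ref{t-main}, identifies the generalized eigenspace at $\lambda$ with the quantization of the dividing set of $\{f=\lambda\}$, and it computes the index of this identification. It is a Guillemin--Sternberg theorem in which the compact group is replaced by the Hamiltonian flow of $f$. For compact groups see \cite{GS,HH,HMM,HHMM}.

The closest earlier work concerns pseudodifferential operators of order zero. Colin de Verdi\`ere and Saint-Raymond \cite{CSR} applied Mourre's theory to them, and Dyatlov and Zworski \cite{DZ} gave a microlocal treatment. Colin de Verdi\`ere \cite{CdV} characterized the existence of an escape function by a sink and source structure, and he pointed out the relevance of Giroux's genericity lemma. Wang \cite{Wa} parametrized the generalized eigenfunctions on surfaces, for Morse--Smale flows without fixed points, by data on the limit cycles; compare \cite{HMV}. Our results hold in every dimension and use no normal form near the limit sets, which may be fractal. We also borrow the positive commutator method \cite{Ka,Mo} and the growth condition of Agmon and H\"ormander \cite{AH}. Relations between multiplicity and index are classical for operators with trace class self-commutator \cite{CP}, a condition that fails here.

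\subsection{Main results: The spectral type of Toeplitz operators}

The notation is explained in Section~\ref{s-prelim}. Let $X$ be a compact connected strictly pseudoconvex CR manifold of dimension $2n+1$, $n\geq1$, with contact form $\alpha$. We assume that the Kohn Laplacian on functions has closed range, which is automatic for $n\geq2$. Let $S$ be the Szeg\H{o} projection, let $\cH^s$ be the space of CR distributions of Sobolev class $s$, and put $\cH=\cH^0$. Throughout the paper
\[
T=SPS:\cH\to\cH,
\]
where $P$ is a self-adjoint classical pseudodifferential operator of order zero. The principal symbol of $T$ is a function of degree zero on the symplectic cone $\Sigma=\{r\alpha_x;\ x\in X,\ r>0\}$. We regard it as a real function $f\in C^\infty(X)$. For example, $P$ may be multiplication by $f$.

Let $\lambda\in f(X)$ be a regular value. Put $F_\lambda=\{f=\lambda\}\subset X$, and let $Z_\lambda\subset\Sigma$ be the cone over $F_\lambda$. The orbits of the Hamilton field $H_f$ in $Z_\lambda$ project to the \emph{characteristic foliation} of $F_\lambda$. We say that $F_\lambda$ has a \emph{trapping region} if there is a real $y\in C^\infty(X)$ such that
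\begin{equation}\label{e-trap}
F_\lambda\cap\{y=0\}\neq\emptyset,\qquad \{f,y\}>0\ \text{ over } F_\lambda\cap\{y=0\}.
\end{equation}
By Conley's theorem \cite{Co}, this means that the characteristic foliation is not chain recurrent.

\begin{thm}\label{t-ac}
Suppose that $F_\lambda$ has a trapping region. Then there is an open interval $I\ni\lambda$ on which the absolutely continuous part of $T$ is unitarily equivalent to multiplication by the variable in $L^2(I;\ell^2)$.
\end{thm}

The symbol $|z_1|^2$ shows that the hypothesis cannot be omitted. Following Giroux, we call $F_\lambda$ \emph{convex} if there is a contact vector field $V$ with $Vf>0$ on $F_\lambda$. We then say that $\lambda$ is a \emph{convex value}. A convex hypersurface has a trapping region. Convexity can be read off from the operator.

\begin{thm}\label{t-convex}
For a regular value $\lambda\in f(X)$ the following are equivalent.
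\begin{itemize}
\item[(i)] $F_\lambda$ is convex.
\item[(ii)] The function $r$ is unbounded on every orbit of $H_f$ in $Z_\lambda$.
\item[(iii)] There are an open interval $I\ni\lambda$ and $C>0$ such that
\[
\norm u\leq C\big(\norm{(T-\nu)u}_1+\norm u_{-1}\big),\qquad u\in\cH^\infty,\ \nu\in I.
\]
\end{itemize}
If they hold, then in a neighborhood of $\lambda$ the operator $T$ has no singular continuous spectrum and only finitely many eigenvalues, each of finite multiplicity.
\end{thm}

The last assertion follows from Mourre's theorem as in \cite{CSR,CdV}. In dimension three, convex surfaces are $C^\infty$-generic \cite{Gi}, and we obtain the following.

\begin{cor}\label{c-generic}
Let $\dim X=3$. For $f$ in a residual subset of $C^\infty(X,\R)$, every self-adjoint Toeplitz operator with principal symbol $f$ satisfies $\mathrm{Spec}_{\rm ac}(T)=\mathrm{Spec}_{\rm ess}(T)=f(X)$.
\end{cor}

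In higher dimensions convex hypersurfaces are $C^0$-dense \cite{BCHH} but not $C^2$-dense \cite{Ch}. We make no assertion about the singular spectrum at non-convex values.

\subsection{Main results: Quantization commutes with reduction by a Toeplitz operator}

Let $\lambda$ be a convex value that is not an eigenvalue of $T$. The spectral density
\begin{equation}\label{e-delta}
\delta_\lambda=\frac1{2\pi i}\big((T-\lambda-i0)^{-1}-(T-\lambda+i0)^{-1}\big):\cH^1\to\cH^{-1}
\end{equation}
is then well defined. We define the \emph{generalized eigenspace}
\[
\cE_\lambda=\big\{u\in\cH^{-\infty}\cap B^{-1/2}_{2,\infty}(X);\ Tu=\lambda u\big\},
\]
with the Besov norm. The growth condition says that the frequencies of $u$ below $k$ have squared $L^2$ norm $O(k)$.

On the classical side, fix $V$ as above and put $a=-\alpha(V)$. The \emph{dividing set}
\[
\Gamma=\{f=\lambda,\ a=0\}
\]
is a contact submanifold of codimension two. The cone over $\Gamma$ meets every complete orbit of $H_f$ in $Z_\lambda$ exactly once (compare \cite{CdV}), so it is the reduced phase space.

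\begin{defn}
Let $B$ be a Toeplitz operator of order zero with principal symbol $f-\lambda+ia$. The \emph{Hardy space of $\Gamma$} associated with $B$ is
\[
\cH(\Gamma)=\text{the image of }\cH^{-1/4}\text{ in }\cH^{-\infty}/B\cH^{-\infty},
\]
with the quotient norm. The \emph{restriction map} $\sigma$ sends $u\in\cH^{-\infty}$ to its class modulo $B\cH^{-\infty}$.
\end{defn}

Thus we divide by the equation of $\Gamma$. This is the dual form of the usual realization of the Toeplitz space of a contact submanifold inside that of the ambient manifold \cite[\S3.4]{BLTW}.

\begin{thm}\label{t-main}
Let $\lambda$ be a convex value that is not an eigenvalue of $T$.
\begin{itemize}
\item[(i)] The operator $\delta_\lambda$ maps $\cH^\infty$ onto a dense subspace of $\cE_\lambda$. The formula $\ip{\delta_\lambda\varphi}{\delta_\lambda\varphi'}_{\cE_\lambda}=\ip{\delta_\lambda\varphi}{\varphi'}$ defines a Hilbert norm on $\cE_\lambda$ equivalent to the Besov norm.
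\item[(ii)] The restriction map is a Fredholm operator
\[
\sigma:\cE_\lambda\to\cH(\Gamma),\qquad \ind\sigma=-\dim\Ker B.
\]
One can choose $B$ injective, and then $\ind\sigma=0$.
\end{itemize}
\end{thm}

Part (i) says that $\cE_\lambda$ is the fiber of the spectral representation of $T$. Indeed, if a bounded Borel function $\tau$ vanishes outside the set of convex values that are not eigenvalues, then
\[
\ip{\tau(T)\varphi}{\varphi'}=\int\tau(\nu)\,\ip{\delta_\nu\varphi}{\delta_\nu\varphi'}_{\cE_\nu}\,d\nu,\qquad\varphi,\varphi'\in\cH^\infty .
\]

The proof of the index formula also works on the circle. There $\Gamma$ is empty and $B$ is Fredholm, so it gives $\dim\cE_\lambda=-\ind B$. This is the winding number of $f-\lambda+ia$, which is the number of arcs of $\{f<\lambda\}$. Hence (ii) is a form of the Ismagilov--Rosenblum formula that keeps its content when the multiplicity is infinite.

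When $\Gamma$ has a holomorphic equation, $\sigma$ is ordinary restriction.

\begin{thm}\label{t-hol}
Let $X$ bound a strictly pseudoconvex domain $\Omega\Subset\C^{n+1}$, and let $\lambda$ be as in Theorem~\ref{t-main}. Let $h$ be holomorphic near $\overline\Omega$, with $dh\neq0$ on $Y=\{h=0\}$. Suppose that $Y$ meets $X$ transversally and that $Y\cap X$ is a dividing set of $F_\lambda$. Then $u\mapsto u|_{Y\cap\Omega}$ is a Fredholm operator of index zero from $\cE_\lambda$ to the space of restrictions of elements of $\cH^{-1/4}$.
\end{thm}

Here $f$ need not be pluriharmonic or real analytic.

\subsection{Main results: Invariant Toeplitz operators}

Let a compact Lie group $G$ act on $X$ by CR automorphisms that preserve $\alpha$ and the volume form and commute with $T$. Let $\mu$ be the momentum map. We assume nothing about $\mu^{-1}(0)$, so the reduction $\mu^{-1}(0)/G$ may be singular. Convexity is needed only along this set.

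\begin{thm}\label{t-group}
Suppose that a $G$-invariant contact vector field $V$ satisfies $Vf>0$ on $F_\lambda\cap\mu^{-1}(0)$. Then, near $\lambda$, the operator $T|_{\cH^G}$ has no singular continuous spectrum and only finitely many eigenvalues, each of finite multiplicity. Suppose also that $\lambda$ is not one of these and that $B$ is invariant. Then Theorem~\ref{t-main}(i) holds with all spaces replaced by their invariant parts, and $\sigma:\cE^G_\lambda\to\cH(\Gamma)^G$ is Fredholm of index $-\dim(\Ker B)^G$.
\end{thm}

Here $\cH(\Gamma)^G$ denotes the image of $(\cH^{-1/4})^G$ in $(\cH^{-\infty})^G/B(\cH^{-\infty})^G$.

The idea behind Theorem~\ref{t-main} is as follows. We rescale the real and imaginary parts of $B$ to operators $p$, $q$ of order $1/2$, which behave like a canonical pair. A differential identity for $(q+it)^{-1}$ relates the growth of a solution of $pu=0$ to its size near $\Gamma$. The kernel and cokernel of $\sigma$ are then governed by $p(p+iq)$. This operator is accretive modulo a compact term, so it has index zero.

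\section{Preliminaries}\label{s-prelim}

\subsection{Standard notations}

We fix a volume form on $X$. The $L^2$ product $\ip\cdot\cdot$ is linear in the first variable. We write $\norm\cdot_s$ for the Sobolev norm of order $s$ and $\norm\cdot$ for $\norm\cdot_0$. The sign $\lesssim$ means inequality up to a constant factor. We often absorb lower order terms by the inequality $\norm u_s\leq\epsilon\norm u_{s'}+C_\epsilon\norm u_{s''}$, valid for $s''<s<s'$. Poisson brackets are $\{g,g'\}=H_gg'$.

We put $R(z)=(T-z)^{-1}$. If $u=R(\nu\pm i\eps)g$ with $\nu\in\R$ and $\eps>0$, then
\begin{equation}\label{e-basic}
\eps\norm u^2=|\Im\ip ug|,\qquad\norm{(T-\nu)u}\leq\norm g .
\end{equation}

\subsection{Toeplitz operators on CR manifolds}

The sign of $\alpha$ is chosen so that $S$ is microlocally supported on $\Sigma$. Let $\cH^\infty$ and $\cH^{-\infty}$ be the intersection and the union of the spaces $\cH^s$. For $m\in\R$, let $\cT^m$ be the space of operators $SQS$ on $\cH^{-\infty}$, with $Q$ classical of order $m$. They map $\cH^s$ to $\cH^{s-m}$. We use the following results of \cite{B79,BG}; see also \cite[\S\S2.1, 3.1]{BLTW}.

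\begin{itemize}
\item[(T1)] The spaces $\cT^m$ are stable under adjoints, and $\cT^m\cT^{m'}\subset\cT^{m+m'}$. The principal symbol $\sigma^0$ maps $\cT^m$ onto the smooth functions of degree $m$ on $\Sigma$, with kernel $\cT^{m-1}$. It respects products and adjoints, and $\sigma^0(i[Q,Q'])=\{\sigma^0(Q),\sigma^0(Q')\}$.
\item[(T2)] Every Toeplitz operator is the restriction of a pseudodifferential operator of the same order that commutes with $S$. If the symbol of the latter is real, its Hamilton field is tangent to $\Sigma$. Every positive function of degree one on $\Sigma$ is the Toeplitz symbol of a positive invertible elliptic operator $\Lambda$ commuting with $S$.
\item[(T3)] Near each point of $\Sigma$, the Toeplitz calculus is conjugate to the pseudodifferential calculus on $\R^{n+1}$. The conjugating operator preserves Sobolev orders and transforms symbols by a homogeneous symplectomorphism.
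\end{itemize}

Fix $\Lambda$ as in (T2). Then $\Lambda^s\in\cT^s$, and we may take $\norm u_s=\norm{\Lambda^su}$. By dyadic decomposition, the $B^{-1/2}_{2,\infty}$ norm on $\cH^{-\infty}$ is equivalent to
\begin{equation}\label{e-besov}
\sup_{k\geq1}k^{-1/2}\norm{J_ku},\qquad J_k=(1+\Lambda/k)^{-1}.
\end{equation}

By (T2) and (T3), the elliptic estimates, the propagation estimates \cite[\S26.1]{Ho} and Egorov's theorem hold for Toeplitz operators. In particular $R(z)$ preserves $\cH^\infty$ for $z\notin\R$. We record two more standard consequences.

\emph{G\aa rding's inequality.} If $Q=Q^*\in\cT^0$ has positive symbol, there are $\kappa,C>0$ with $\kappa\norm u^2\leq\ip{Qu}u+C\norm u^2_{-1}$.

\emph{Friedrichs' lemma.} If $Q\in\cT^m$ with $m\leq1$, and $u,Qu\in\cH$, then the smooth vectors $u_j=e^{-\Lambda/j}u$ satisfy $u_j\to u$ and $Qu_j\to Qu$ in $\cH$. Hence a symmetric $Q$ is self-adjoint on its maximal domain.

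\begin{rem}
Apart from Theorem~\ref{t-hol}, our proofs use only (T1)--(T3). They therefore apply to the generalized Szeg\H{o} projections of \cite{BG} on any compact cooriented contact manifold. They also apply to scalar pseudodifferential operators on a closed manifold of dimension at least two.
\end{rem}

\subsection{Convex hypersurfaces}

If $V$ is a contact vector field and $a=-\alpha(V)$, then $H_{ra}$ projects to $-V$. Every real function of degree one on $\Sigma$ arises in this way, and
\begin{equation}\label{e-Vf}
Vf=\{f,ra\}.
\end{equation}
So $F_\lambda$ is convex if and only if some function of degree one has positive derivative along $H_f$ on $Z_\lambda$.

In that case $r\{f,a\}=Vf>0$ over $\Gamma$. Moreover $\Gamma\neq\emptyset$, since otherwise $d(\alpha/a)$ would be an exact symplectic form on the closed manifold $F_\lambda$. Thus \eqref{e-trap} holds with $y=a$.

\section{Absolutely continuous spectrum}\label{s-ac}

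In this section we prove Theorem~\ref{t-ac}. Choose $\eta>0$ so that $\{f,y\}>0$ over the set $\{|f-\lambda|\leq3\eta,\ |y|\leq3\eta\}$. There $df$ and $dy$ are independent. Hence there is an open interval $I$ with $\lambda\in I\subset(\lambda-\eta,\lambda+\eta)$ such that $F_\nu$ meets $\{y=0\}$ for every $\nu\in I$.

Fix $N\geq1$ so that $\Lambda^{-N}$ is Hilbert--Schmidt. We use a general fact about self-adjoint operators \cite[\S\S5.4, 6.1]{Ya}. For almost every $\nu$ the norm limits
\begin{equation}\label{e-limits}
R(\nu\pm i0):\cH^N\to\cH^{-N}
\end{equation}
exist, and the multiplicity of the absolutely continuous spectrum at $\nu$ is the rank of the operator $\delta_\nu$ given by \eqref{e-delta}. So Theorem~\ref{t-ac} follows from the next result.

\begin{thm}\label{t-rank}
If $\nu\in I$ and the limits \eqref{e-limits} exist, then $\delta_\nu$ has infinite rank.
\end{thm}

We first estimate the flux through the levels of $y$. Let $\psi\in C_c^\infty(\lambda-3\eta,\lambda+3\eta)$ be real and equal to $1$ on $[\lambda-2\eta,\lambda+2\eta]$. Given a real $\vartheta\in C^\infty_c(-\eta,\eta)$, not identically zero, put $\theta(t)=\int_0^t\vartheta^2$ and $T_\theta=S\theta(y)S$. Choose $E_\vartheta\in\cT^{-1/2}$ with symbol $\vartheta(y)\psi(f)\{f,y\}^{1/2}$ and with microsupport in the support of this symbol.

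\begin{lem}\label{l-flux}
For $g\in\cH^\infty$ and $u=R(\nu\pm i\eps)g$ we have, uniformly in $\eps>0$,
\[
\norm{E_\vartheta u}^2\lesssim|\ip u{T_\theta g}|+|\Im\ip ug|+\norm g^2+\norm u_{-N-1}^2 .
\]
\end{lem}

\begin{proof}
The symbol of $i[T,T_\theta]$ is $\vartheta(y)^2\{f,y\}$. It agrees with that of $E_\vartheta^*E_\vartheta$ near $Z_\nu$. Hence
\[
E_\vartheta^*E_\vartheta=i[T,T_\theta]+(T-\nu)Q_1(T-\nu)+Q_2,
\]
where $Q_j\in\cT^{-j}$ are microsupported over $\{|y|\leq\eta\}$. We have $\ip{i[T,T_\theta]u}u=-2\Im\ip{T_\theta u}{g\pm i\eps u}$. By \eqref{e-basic}, the first two terms therefore obey the required bound.

For the third, $|\ip{Q_2u}u|\lesssim\norm{Q_0u}^2_{-1}+\norm u^2_{-N-1}$ with some $Q_0\in\cT^0$ microsupported over $\{|y|\leq2\eta\}$. At a point of this set, either $T-\nu$ is elliptic or the point lies in $Z_\nu$. In the second case $y$ takes every value in $[-2\eta,2\eta]$ along the orbit of the point, so the orbit meets the elliptic set of $E_\vartheta$. The elliptic and propagation estimates give
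\[
\norm{Q_0u}_{-1}\lesssim\norm{E_\vartheta u}_{-1/2}+\norm{(T-\nu)u}+\norm u_{-N-1}.
\]
The term $\norm{E_\vartheta u}_{-1/2}$ is absorbed by interpolation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-rank}]
\emph{Step 1: local solutions.} Choose $\zeta\in Z_\nu$ over $\{y=0\}$. Since $H_fy\neq0$ at $\zeta$, the field $H_f$ is not radial there. Apply (T3) and the normal form \cite[Proposition~26.1.3]{Ho} to $\Lambda^{1/2}(T-\nu)\Lambda^{1/2}$. This identifies a conic neighborhood of $\zeta$ with one of $(0;0,\dots,0,1)$ in $T^*(\R_{x_0}\times\R^n_{x'})$, in such a way that $r(f-\nu)=\xi_0$. It also gives operators $A_1:L^2\to\cH^{-1/2}$ and $A_2:L^2\to\cH^{1/2}$, elliptic and associated with this identification, such that $(T-\nu)A_1=A_2D_{x_0}$ microlocally.

Let $\beta\in C^\infty_c(\R)$ have small support and equal $1$ near $0$. Let $\Psi$ be a compactly supported pseudodifferential operator of order zero on $\R^n$ that is elliptic at $(0;0,\dots,0,1)$ and has small microsupport. Put
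\[
v(w)=A_1(\beta\otimes\Psi w),\qquad w\in L^2(\R^n).
\]
Then $(T-\nu)v(w)$ is bounded in $\cH^{1/2}$ by a multiple of $\norm w$. It is microlocalized near the two pieces of the orbit of $\zeta$ on which $x_0\in\operatorname{supp}\beta'$. On one piece $0<y<\eta$, and on the other $-\eta<y<0$. Choose $\vartheta_\pm$ supported in $\pm(0,\eta)$ so that $E_\pm=E_{\vartheta_\pm}$ are elliptic on the two parts of the microsupport. Then
\begin{equation}\label{e-local}
(T-\nu)v(w)=E_+^*b_+(w)+E_-^*b_-(w)+b_\infty(w),
\end{equation}
where $b_\pm:L^2\to\cH$ and $b_\infty:L^2\to\cH^\infty$ are continuous and linear. All these maps preserve smoothness.

\emph{Step 2: sources near $\zeta$.} The primitives $\theta_\pm$ vanish near $0$. Fix $\vartheta_0$ with $\vartheta_0(0)\neq0$. Choose $Q\in\cT^{-1/2}$ elliptic at $\zeta$, with microsupport so small that $T_{\theta_\pm}Q$ are smoothing and $E_{\vartheta_0}$ is elliptic on it.

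Lemma~\ref{l-flux} for $\vartheta_0$, together with \eqref{e-limits}, gives $\norm{Q^*R(\nu-i\eps)g}\lesssim\norm g_N$. By duality, $R(\nu+i0)Q$ extends to a bounded operator $\cH\to\cH^{-N}$. It is therefore compact as an operator into $\cH^{-N-1}$.

Now let $\varphi\in\cH^\infty$ and $u=R(\nu+i0)Q\varphi$. Apply Lemma~\ref{l-flux} for $\vartheta_\pm$ with $g=Q\varphi$, and let $\eps\to0$. We get
\begin{equation}\label{e-Epm}
\norm{E_\pm u}^2\lesssim\ip{\delta_\nu Q\varphi}{Q\varphi}+\norm u^2_{-N-1}+\norm\varphi^2_{-1/2}.
\end{equation}

\emph{Step 3: conclusion.} For $w\in C^\infty_c(\R^n)$ take $\varphi=\varphi(w)=Q^*v(w)$. By \eqref{e-local},
\[
\norm{\varphi(w)}^2=\ip u{(T-\nu)v(w)}\lesssim\big(\norm{E_+u}+\norm{E_-u}+\norm u_{-N-1}\big)\norm w .
\]
Suppose that $\delta_\nu$ has finite rank. Then $\delta_\nu Q\varphi(w)=0$ on a subspace of finite codimension. On this subspace, and hence on its closure, \eqref{e-Epm} gives $\norm{\varphi(w)}^2\lesssim\norm{\mathcal Kw}\norm w$ with $\mathcal K$ compact. So the bounded map $\varphi:L^2(\R^n)\to\cH$ is compact.

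This is impossible. Take $w_j=e^{ijx_n}\chi(x')$, with $\chi\in C_c^\infty(\R^n)$ and $\chi(0)\neq0$. Then $w_j\to0$ weakly. But $\norm{\varphi(w_j)}$ does not tend to $0$, because $Q^*A_1$ and $\Psi$ are elliptic of order zero at the relevant points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-generic}]
Fix $\lambda\in\mathbb Q$. The functions $f$ for which $F_\lambda$ is empty, or regular and convex, form an open set. It is dense by Sard's theorem and by Giroux's theorem that a closed oriented surface in a contact three-manifold becomes convex after a $C^\infty$-small isotopy \cite{Gi}.

Let $f$ be non-constant and belong to all these sets. By Theorem~\ref{t-ac}, the closed set $\mathrm{Spec}_{\rm ac}(T)$ contains $f(X)\cap\mathbb Q$, and so it contains $f(X)$. By ellipticity, $\mathrm{Spec}_{\rm ess}(T)\subset f(X)$.
\end{proof}

\section{An analytic characterization of convexity}\label{s-convex}

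Let $\Phi_s$ be the Hamiltonian flow of $r(f-\lambda)$. It commutes with dilations, so it is complete. On $Z_\lambda$ its generator is $rH_f$.

\begin{proof}[Proof of Theorem~\ref{t-convex}]
(ii)$\Rightarrow$(i). We adapt the construction of Lyapunov forms in hyperbolic dynamics \cite{Le}. Since $F_\lambda$ is compact, there is $\tau_0$ such that $\max_{|s|\leq\tau_0}r(\Phi_s\zeta)\geq2r(\zeta)$ for all $\zeta\in Z_\lambda$. Iterating, we find $s_0=0,s_1,\dots$ with $|s_{j+1}-s_j|\leq\tau_0$ and $r(\Phi_{s_j}\zeta)\geq2^jr(\zeta)$. The sequence $s_j$ is unbounded.

Given $\tau>0$, let $j$ be the first index with $|s_j|\geq\tau$. Then $j\geq\tau/\tau_0$, and $s_j$ is within $\tau_0$ of $\tau$ or of $-\tau$. Therefore
\[
r(\Phi_\tau\zeta)+r(\Phi_{-\tau}\zeta)\geq c\,2^{\tau/\tau_0}r(\zeta),
\]
with $c>0$ independent of $\zeta$ and $\tau$. The function $\int_0^\tau(r\circ\Phi_s-r\circ\Phi_{-s})\,ds$ has degree one. Its derivative along the flow is $r\circ\Phi_\tau+r\circ\Phi_{-\tau}-2r$, which is positive on $Z_\lambda$ for large $\tau$. By \eqref{e-Vf}, $F_\lambda$ is convex.

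(i)$\Rightarrow$(iii). Let $A=A^*\in\cT^1$ have symbol $ra$. For large $C$ the function $\{f,ra\}+C(f-\lambda)^2$ is positive. G\aa rding's inequality gives
\begin{equation}\label{e-mourre}
\kappa\norm u^2\leq\ip{i[T,A]u}u+C\norm{(T-\lambda)u}^2+C\norm u^2_{-1}.
\end{equation}
After changing the constants, we may replace $\lambda$ by any nearby $\nu$. Since
\[
|\ip{i[T,A]u}u|\leq2|\ip{Au}{(T-\nu)u}|\lesssim\norm u\,\norm{(T-\nu)u}_1,
\]
we obtain (iii).

(iii)$\Rightarrow$(ii). Let $\gamma(t)$, $t_-<t<t_+$, be a maximal orbit of $H_f$ in $Z_\lambda$. By (T3) there are unit vectors $w_h\in\cH^\infty$ with semiclassical wave front set $\{\gamma(0)\}$. Put $w_h(t)=e^{-itT/h}w_h$. By (T2) and the semiclassical Egorov theorem \cite{Zw}, applied away from the zero section, $w_h(t)$ has wave front set $\{\gamma(t)\}$. Hence, as $h\to0$,
\[
h\norm{w_h(t)}_1\to r(\gamma(t)),\qquad\norm{w_h(t)}_{-1}\to0,\qquad\norm{(T-\lambda)w_h(t)}\to0,
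\]
locally uniformly in $t$. Here we take $\Lambda$ with symbol $r$.

For real $\beta\in C_c^\infty(t_-,t_+)$ put
\[
u_h(\nu)=(2\pi h)^{-1/2}\int e^{it\nu/h}\beta(t)w_h(t)\,dt .
\]
Then $(T-\nu)u_h(\nu)$ is the same transform of $-ih\beta'w_h$. By Plancherel's formula, $\int|\nu-\lambda|^2\norm{u_h(\nu)}^2d\nu\to0$. So the complement of $I$ contributes $o(1)$ to $\int\norm{u_h}^2d\nu$. Apply (iii) to $u_h(\nu)$, square, integrate over $I$ and let $h\to0$. This gives
\begin{equation}\label{e-hardy}
\int\beta^2\,dt\lesssim\int\beta'(t)^2\,r(\gamma(t))^2\,dt ,
\end{equation}
with a constant independent of $\beta$.

The time $s$ of the flow $\Phi_s$ ranges over $\R$, and $dt=r\,ds$. Take $\beta=\beta_0(s/\ell)$, where $\beta_0\in C^\infty_c(\R)$ equals $1$ on $[-1,1]$. If $r$ were bounded on $\gamma$, the right side of \eqref{e-hardy} would be $O(1/\ell)$ as $\ell\to\infty$. The left side stays bounded below, so this is impossible.

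It remains to prove the last assertion. The commutators $[T,A]$ and $[[T,A],A]$ are bounded, and $T$ preserves the core $\cH^\infty$ of $A$. For a small open interval $I\ni\lambda$, \eqref{e-mourre} gives
\[
1_I(T)\,i[T,A]\,1_I(T)\geq\tfrac\kappa21_I(T)-\text{a compact operator}.
\]
Under these hypotheses, Mourre's theorem \cite{Mo,ABG} states that $T$ has no singular continuous spectrum in $I$, and only finitely many eigenvalues there, counted with multiplicity.
\end{proof}

Mourre's theorem also states that $(A+i)^{-1}R(\nu\pm i\eps)(A+i)^{-1}$ converges in norm as $\eps\to0$, if $\nu\in I$ is not an eigenvalue. Since $\cH^1\subset\Dom A$, the limits $R(\nu\pm i0):\cH^1\to\cH^{-1}$ exist. This justifies \eqref{e-delta}.

\section{Generalized eigenfunctions}\label{s-eigen}

From now on $\lambda$ is a convex value that is not an eigenvalue, and we write $\delta=\delta_\lambda$. In this section we prove Theorem~\ref{t-main}(i).

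\subsection{An approximate canonical pair}

\begin{lem}\label{l-weight}
There is a positive function $e$ of degree $1/2$ on $\Sigma$ with $\{f,ea\}>0$ on $Z_\lambda$.
\end{lem}

\begin{proof}
Take $e=r^{1/2}(a^2+\epsilon^2)^{-1/4}$. With $\tilde a=ra$ we have $ea=\tilde a(\tilde a^2+\epsilon^2r^2)^{-1/4}$, so
\[
(\tilde a^2+\epsilon^2r^2)^{5/4}\{f,ea\}=\big(\tfrac12\tilde a^2+\epsilon^2r^2\big)\{f,\tilde a\}-\tfrac12\epsilon^2\tilde ar\{f,r\}.
\]
On $Z_\lambda$ the bracket $\{f,\tilde a\}$ has a positive lower bound, and $\{f,r\}$ is bounded. Since $\frac12\tilde a^2+\epsilon^2r^2\geq\epsilon|\tilde a|r$, the right side is positive for small $\epsilon$.
\end{proof}

We now take $\Lambda$ with symbol $e^2$, which changes our norms only up to equivalence. Put
\[
W=\Lambda^{1/4},\qquad p=W(T-\lambda)W\in\cT^{1/2}.
\]
Choose $q=q^*\in\cT^{1/2}$ with symbol $ea$, and put $M=i[p,q]\in\cT^0$. On $Z_\lambda$ the symbol of $M$ is $e\{f,ea\}>0$. The symbol of $p\Lambda^{-1}p$ is $(f-\lambda)^2$. So G\aa rding's inequality gives
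\begin{equation}\label{e-M}
\kappa\norm v^2\leq\ip{Mv}v+C\norm{pv}^2_{-1/2}+C\norm v^2_{-1},\qquad v\in\cH .
\end{equation}

Let $\rho_t=(q+it)^{-1}$. Since $\Lambda^sq\Lambda^{-s}-q$ is bounded, there is $t_0\geq1$ such that
\begin{equation}\label{e-rho}
\norm{\rho_t}_{\cH^s\to\cH^s}\leq2/|t|,\qquad|s|\leq3,\ |t|\geq t_0 .
\end{equation}
The same holds for $(p+it)^{-1}$. We will enlarge $t_0$ finitely many times. On these Sobolev spaces
\begin{equation}\label{e-comm}
[p,\rho_t]=i\rho_tM\rho_t .
\end{equation}

An element $u\in\cH^{-1}$ belongs to $\cH+q\cH$ exactly when $\rho_tu\in\cH$. For such $u$ and $t\geq t_0$ put
\[
n_u(t)=t\norm{\rho_tu}^2,\qquad m_u(t)=t\ip{M\rho_tu}{\rho_tu}.
\]
We define the Hilbert space
\[
\cN=\{u\in\cH+q\cH;\ pu=0\},\qquad\norm u^2_\cN=n_u(t_0).
\]
It is continuously embedded in $\cH^{-1/2}$.

The function $n_u$ controls the Besov norm of $Wu$. Indeed, $\norm{J_kWq}\lesssim k^{3/4}$ and $\norm{J_kW}\leq k^{1/4}$. Writing $u=(q+it)\rho_tu$ with $t=t_0\sqrt k$, we obtain
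\begin{equation}\label{e-nB}
k^{-1}\norm{J_kWu}^2\lesssim n_u(t_0\sqrt k),\qquad k\geq1 .
\end{equation}

\subsection{An almost conserved quantity}

\begin{lem}\label{l-ode}
Let $u\in\cH^\infty$ or $u\in\cN$, and put $g=pu$. For $t\geq t_0$,
\begin{gather}
|m_u(t)|\lesssim n_u(t),\qquad\tfrac\kappa2\,n_u(t)\leq m_u(t)+Ct^{-1}\big(\norm u^2_{-1}+\norm g^2_{-1/2}\big),\label{e-compare}\\
m_u'(t)=\Im\ip{(\rho_t+\rho_{-t})u}g+O\big(t^{-2}n_u(t)\big).\label{e-ode}
\end{gather}
The constants do not depend on $u$ or $t$.
\end{lem}

\begin{proof}
Put $v=\rho_tu$ and $v'=\rho_{-t}u$. By \eqref{e-comm},
\begin{equation}\label{e-pv}
pv=\rho_tg+i\rho_tMv .
\end{equation}
Insert this into \eqref{e-M} and use \eqref{e-rho}. For large $t_0$ we get \eqref{e-compare}.

Next we claim that
\begin{equation}\label{e-green}
i\ip{Mv}{v'}=\ip vg-\ip g{v'}.
\end{equation}
For $u\in\cH^\infty$ this follows from \eqref{e-pv} and $\ip{pv}u=\ip v{pu}$. For $u\in\cN$, put $u_s=is\rho_su$. Both $v$ and $u_s$ lie in $\Dom p$, so $\ip{pv}{u_s}=\ip v{pu_s}$. By \eqref{e-pv} this reads
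\[
i\ip{Mv}{is\rho_sv'}=-\ip v{s\rho_sM\rho_su}.
\]
As $s\to\infty$, the spectral theorem gives $is\rho_sv'\to v'$ and $\rho_su=(q+it)\rho_sv\to0$ in $\cH$. Hence $\ip{Mv}{v'}=0$, which is \eqref{e-green}.

The operator $U=1-2it\rho_t=(q-it)(q+it)^{-1}$ is unitary, and $v'=U^*v$. Since $\partial_tv=-i\rho_tv$,
\[
m_u'(t)=\Re\ip{Mv}{Uv}=\Re\ip{Mv}{v'}+\Re\ip{[U^*,M]v}v .
\]
By \eqref{e-green}, the first term on the right is $\Im\ip{v+v'}g$. The commutator $[U^*,M]=-2it\rho_{-t}[q,M]\rho_{-t}$ has norm $O(1/t)$. This proves \eqref{e-ode}.
\end{proof}

\begin{cor}\label{c-gronwall}
For $u\in\cN$,
\[
\sup_{t\geq t_0}n_u(t)\lesssim\norm u^2_\cN\lesssim\liminf_{t\to\infty}n_u(t)+\norm u^2_{-1}.
\]
\end{cor}

\begin{proof}
For large $C$, the function $\tilde m=m_u+C\norm u^2_{-1}$ is comparable to $n_u+\norm u^2_{-1}$ by \eqref{e-compare}. By \eqref{e-ode}, $|\tilde m'|\lesssim t^{-2}\tilde m$. So all the values of $\tilde m$ on $[t_0,\infty)$ are comparable to one another.
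\end{proof}

\begin{lem}\label{l-res}
Let $\varphi\in\cH^\infty$ and $u=W^{-1}R(\lambda\pm i0)\varphi$. Then $u\in\cH+q\cH$, and
\[
n_u(t)\leq C\ip{\delta\varphi}\varphi+C_\varphi t^{-1},\qquad t\geq t_0,
\]
where $C$ does not depend on $\varphi$.
\end{lem}

\begin{proof}
For $0<\eps\leq1$ put $w=R(\lambda\pm i\eps)\varphi\in\cH^\infty$ and $u_\eps=W^{-1}w$. Then
\[
g=pu_\eps=W\varphi\pm i\eps Ww .
\]
The norms $\norm{u_\eps}_{-1}$ and $\norm g_{-1/2}$ are bounded uniformly in $\eps$. By \eqref{e-basic}, $\eps\norm w^2\to\pi\ip{\delta\varphi}\varphi$.

Since $u_\eps\in\cH$, the functions $n=n_{u_\eps}$ and $m=m_{u_\eps}$ tend to zero at infinity. Integrating \eqref{e-ode}, we get
\[
m(t)=-2\Im\ip{\Theta_tu_\eps}g+O\Big(t^{-1}\sup_{s\geq t}n(s)\Big),\qquad
\Theta_t=\frac12\int_t^\infty(\rho_s+\rho_{-s})\,ds=\arctan\frac qt .
\]

We estimate the two parts of $g$ separately. Since $\rho_s+\rho_{-s}=2\rho_s\rho_{-s}q$, \eqref{e-rho} gives $\norm{\Theta_tW\varphi}_1\leq C_\varphi/t$. Thus $|\ip{\Theta_tu_\eps}{W\varphi}|\leq C_\varphi/t$. Next, $[W,\rho_s]=-\rho_s[W,q]\rho_s$ has norm $O(s^{-2})$. So $W\Theta_tW^{-1}$ is bounded uniformly in $t$, and $|\ip{\Theta_tu_\eps}{\eps Ww}|\lesssim\eps\norm w^2$.

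Together with \eqref{e-compare}, these bounds give
\[
\sup_{s\geq t}n(s)\leq C\eps\norm w^2+C_\varphi t^{-1}+Ct^{-1}\sup_{s\geq t}n(s).
\]
For large $t_0$ the last term is absorbed. Finally, $\rho_tu_\eps\to\rho_tu$ in $\cH^{-1}$, so the lemma follows by weak compactness in $\cH$.
\end{proof}

\subsection{The fiber of the spectral representation}

Let $\cF$ be the space of $u\in\cH^{-\infty}$ for which there is a constant $c$ with
\[
|\ip u\varphi|\leq c\,\ip{\delta\varphi}\varphi^{1/2},\qquad\varphi\in\cH^\infty .
\]
Let $\norm u_\cF$ be the least such constant. By the Riesz representation theorem, $\cF$ is a Hilbert space in which $\delta\cH^\infty$ is dense, and $\norm{\delta\varphi}^2_\cF=\ip{\delta\varphi}\varphi$. By \eqref{e-delta}, $\cF$ is continuously embedded in $\cH^{-1}$. The next result contains Theorem~\ref{t-main}(i).

\begin{thm}\label{t-fiber}
We have $W\cN=\cE_\lambda=\cF$, with equivalent norms. The equation $Tu=\lambda u$ has no nonzero solution in $\cH^{-1/2}$.
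\end{thm}

\begin{proof}
By \eqref{e-besov}, \eqref{e-nB} and Corollary~\ref{c-gronwall}, $W$ maps $\cN$ continuously into $\cE_\lambda$.

Let $u\in\cE_\lambda$, $\varphi\in\cH^\infty$ and $w=R(\lambda+i0)\varphi$. Since $J_k^2u\in\cH^1$ and $w\in\cH^{-1}$,
\[
\ip{J_k^2u}\varphi=\ip{[T,J_k^2]u}w,\qquad[T,J_k^2]=-k^{-1}J_k\big(J_k[T,\Lambda]+[T,\Lambda]J_k\big)J_k .
\]
So $|\ip{J_k^2u}\varphi|\lesssim k^{-1}\norm{J_ku}\norm{J_kw}$. By \eqref{e-nB} and Lemma~\ref{l-res}, $\limsup_k k^{-1}\norm{J_kw}^2\lesssim\ip{\delta\varphi}\varphi$. Letting $k\to\infty$, we find
\[
\norm u_\cF\lesssim\limsup_{k\to\infty}k^{-1/2}\norm{J_ku}.
\]
Hence $\cE_\lambda\subset\cF$ continuously. If $u\in\cH^{-1/2}$, the right side vanishes by dominated convergence, and so $u=0$.

Finally, Lemma~\ref{l-res} shows that $u=W^{-1}\delta\varphi$ lies in $\cN$ and that $\limsup_t n_u(t)\lesssim\norm{\delta\varphi}^2_\cF$. Also $\norm u_{-1}\lesssim\norm{\delta\varphi}_\cF$. Corollary~\ref{c-gronwall} now gives $\norm u_\cN\lesssim\norm{\delta\varphi}_\cF$. By density, $W^{-1}$ maps $\cF$ continuously into $\cN$.
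\end{proof}

\section{Quantization commutes with reduction}\label{s-qr}

\subsection{The Hardy space of the dividing set}

Put $b=W^{-1}BW^3\in\cT^{1/2}$. Its symbol is $e(f-\lambda+ia)$, so
\[
b=p+iq+b_1,\qquad b_1\in\cT^{-1/2}.
\]
Let $\cW=\{v\in\cH;\ pv,qv\in\cH\}$, with the graph norm. By Friedrichs' lemma $\cH^\infty$ is dense in $\cW$. So the dual of $\cW$ is the space of distributions $\cW'=\cH+p\cH+q\cH$. Put
\[
K=\{v\in\cH;\ b^*v=0\}.
\]

\begin{lem}\label{l-b}
\begin{itemize}
\item[(i)] The kernel of $b$ in $\cH^{-\infty}$ is a finite dimensional subspace of $\cH^\infty$.
\item[(ii)] $\cH\cap b\cH^{-\infty}=b\cW$, and $\cH=K\oplus b\cW$ orthogonally.
\item[(iii)] $K\subset\cW$ and $\cW'=K\oplus b\cH$. The projection $\Pi:\cW'\to K$ is continuous.
\item[(iv)] $\cN=\{u\in\cW';\ pu=0\}$.
\end{itemize}
\end{lem}

\begin{proof}
For $v\in\cH^\infty$ we have $\norm{(p\pm iq)v}^2=\norm{pv}^2+\norm{qv}^2\pm\ip{Mv}v$. Using \eqref{e-M} and interpolation, we get
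\begin{equation}\label{e-sub}
\norm v_\cW\lesssim\norm{bv}+\norm v_{-1},\qquad\norm v_\cW\lesssim\norm{b^*v}+\norm v .
\end{equation}
By Friedrichs' lemma, each estimate holds for every $v\in\cH$ for which its right side is finite. The constant in the first one depends on $b_1$ only through its norm from $\cH^{-1/2}$ to $\cH$.

Suppose that $w\in\cH^{s-1}$ and $bw\in\cH^s$. Put $\Lambda_\eps=\Lambda^s(1+\eps\Lambda)^{-1}$. The operators $\Lambda_\eps b\Lambda_\eps^{-1}-(p+iq)$ are uniformly bounded from $\cH^{-1/2}$ to $\cH$. So the first estimate gives $\norm{\Lambda_\eps w}\lesssim\norm{bw}_s+\norm w_{s-1}$, and therefore $w\in\cH^s$. By induction,
\begin{equation}\label{e-reg}
w\in\cH^{-\infty},\ bw\in\cH^s\ \Longrightarrow\ w\in\cH^s .
\end{equation}
The inclusion $\cW\subset\cH^{-1}$ is compact. By \eqref{e-sub}, $b:\cW\to\cH$ has finite dimensional kernel and closed range. The orthogonal complement of this range is $K$. With \eqref{e-reg}, this proves (i) and (ii).

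The second estimate in \eqref{e-sub} shows that $K$ is continuously embedded in $\cW$. By duality it also shows that $\cW'=\cH+b\cH$. So $\cW'=K\oplus b\cH$ by (ii). The projection $\Pi$ is the adjoint of the inclusion $K\subset\cW$, and hence it is continuous.

For (iv), let $u\in\cW'$ satisfy $pu=0$. Then $u=it_0(p+it_0)^{-1}u$. The operator $(p+it_0)^{-1}$ maps $p\cH$ into $\cH$. It preserves $\cH+q\cH$, because its commutator with $q$ is bounded. So $u\in\cN$.
\end{proof}

\subsection{The index of the restriction map}

The key observation concerns the operator
\[
L=pb\in\cT^1,\qquad\Dom L=\{w\in\cH;\ Lw\in\cH\}.
\]

\begin{lem}\label{l-L}
The operator $L:\Dom L\to\cH$ is Fredholm of index zero.
\end{lem}

\begin{proof}
For $w\in\cH^\infty$, \eqref{e-M} and interpolation give
\[
\Re\ip{Lw}w=\norm{pw}^2+\tfrac12\ip{Mw}w+\Re\ip{b_1w}{pw}\geq\tfrac\kappa4\norm w^2-C\norm w^2_{-1}.
\]
So $L+C\Lambda^{-2}$ and its formal adjoint are both bounded below on $\cH^\infty$. They have order one, so by Friedrichs' lemma they are bounded below on their maximal domains. Hence $L+C\Lambda^{-2}:\Dom L\to\cH$ is bijective. Since $\Lambda^{-2}$ is compact, the lemma follows.
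\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}(ii)]
The operator $W$ maps $\cH$ onto $\cH^{-1/4}$, and it maps $b\cH^{-\infty}$ onto $B\cH^{-\infty}$. By Lemma~\ref{l-b}(ii), it identifies $K$ with $\cH(\Gamma)$. By Theorem~\ref{t-fiber}, it identifies $\cN$ with $\cE_\lambda$. By Lemma~\ref{l-b}(iii), $\sigma$ therefore maps $\cE_\lambda$ continuously to $\cH(\Gamma)$, and it corresponds to $\Pi:\cN\to K$.

An element of $\cN$ lies in $\Ker\Pi$ exactly when it has the form $bw$ with $w\in\cH$ and $pbw=0$. So the kernel of $\Pi|_\cN$ is $b(\Ker L)$, and its dimension is
\begin{equation}\label{e-ker}
\dim\Ker L-\dim\Ker b .
\end{equation}

By Lemma~\ref{l-b}(iv), a vector $v\in K$ lies in $\Pi\cN$ exactly when $p(v+bw)=0$ for some $w\in\cH$. Since $pv\in\cH$, this means that $pv\in\Ran L$. Hence $p$ induces an injective map
\begin{equation}\label{e-coker}
K/\Pi\cN\to\cH/\Ran L .
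\end{equation}

We claim that it is onto. The space $pK+\Ran L$ is closed, by Lemma~\ref{l-L}. It contains $p\cH^\infty$, by Lemma~\ref{l-b}(ii). If $g\in\cH$ is orthogonal to it, then $pg=0$. So $Wg\in\cH^{-1/4}$ solves $Tu=\lambda u$, and $g=0$ by Theorem~\ref{t-fiber}. Thus \eqref{e-coker} is bijective. Together with \eqref{e-ker}, this shows that $\sigma$ is Fredholm and that
\[
\ind\sigma=\ind L-\dim\Ker b=-\dim\Ker B .
\]

It remains to make $B$ injective. By Theorem~\ref{t-rank} with $y=a$, the space $\cE_\lambda$ is infinite dimensional. Hence so is $\cH(\Gamma)$, and so is its dense subspace $\sigma(\cH^\infty)$. Let $w_1,\dots,w_d$ be an orthonormal basis of $\Ker B\subset\cH^\infty$. Choose $g_1,\dots,g_d\in\cH^\infty$ that are linearly independent modulo $B\cH^{-\infty}$. Then $B+\sum_j\ip{\cdot}{w_j}g_j$ is injective and has the same principal symbol as $B$.
\end{proof}

\subsection{Restriction to complex hypersurfaces}

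\begin{proof}[Proof of Theorem~\ref{t-hol}]
We first adapt $a$ to $h$. Multiplication by $h$ is a subnormal operator $T_h$ on $\cH$, so $[T_h^*,T_h]\geq0$. The symbol of this commutator is $2\{\Re h,\Im h\}$. It does not vanish over $\Gamma$, because the cone over $\Gamma$ is symplectic and $\Re h$, $\Im h$ are defining functions for it. So it is positive there.

Near $\Gamma$ we can write $f-\lambda=\Re(\chi_0h)$, where $\chi_0$ is smooth and nowhere zero. Put $a_0=\Im(\chi_0h)$. Over $\Gamma$,
\[
\{f,ra_0\}=r|\chi_0|^2\{\Re h,\Im h\}>0 .
\]
In particular, $a$ and $a_0$ have the same sign on $F_\lambda$ near $\Gamma$. Let $0\leq\theta\leq1$ be a logarithmic cutoff that equals $1$ near $\Gamma$, is supported within distance $\epsilon$ of $\Gamma$, and satisfies $|d\theta|\leq\epsilon/\operatorname{dist}(\cdot,\Gamma)$. Put $a_1=(1-\theta)a+\theta a_0$. Then
\[
\{f,ra_1\}=(1-\theta)\{f,ra\}+\theta\{f,ra_0\}+O(\epsilon),
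\]
which is positive on $Z_\lambda$ for small $\epsilon$. The zero set of $a_1$ on $F_\lambda$ is still $\Gamma$. So we may replace $a$ by $a_1$. Then $f-\lambda+ia=h\chi$, with $\chi\in C^\infty(X,\C)$ nowhere zero.

By Boutet de Monvel's index formula \cite{B79}, the index of $S\chi S$ is, up to sign, the integral over $X$ of $(2\pi i)^{-1}\chi^{-1}d\chi$ times the Todd class of $T^{1,0}X$. This bundle is stably trivial and $\dim X\geq3$, so the index is zero. Adding a smoothing operator of finite rank, we obtain $Q\in\cT^0$ with symbol $\chi$ that is invertible on $\cH^{-\infty}$. Take $B=T_hQ$. It is injective, and $B\cH^{-\infty}=h\cH^{-\infty}$.

The elements of $\cH^{-\infty}$ are the boundary values of the holomorphic functions of polynomial growth on $\Omega$. If such a function $u$ vanishes on $Y$, then $u/h$ has polynomial growth, by Cauchy's estimates and because $dh\neq0$ on $Y$. So $h\cH^{-\infty}$ is the kernel of restriction to $Y\cap\Omega$. The result now follows from Theorem~\ref{t-main}.
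\end{proof}

\subsection{Group actions}

\begin{proof}[Proof of Theorem~\ref{t-group}]
The functions $a$ and $e$ are invariant. By averaging we may take $\Lambda$, $A$ and $q$ invariant. The proof of Lemma~\ref{l-weight} gives $\{f,ea\}>0$ over the compact set $F_\lambda\cap\mu^{-1}(0)$.

Let $\xi_1,\dots,\xi_d$ be the vector fields on $X$ induced by a basis of the Lie algebra of $G$. They define elements of $\cT^1$ that vanish on invariant distributions. The operator $\sum_j\xi_j^*\Lambda^{-2}\xi_j\in\cT^0$ has a nonnegative symbol that vanishes exactly over $\mu^{-1}(0)$. We add a large multiple of it before applying G\aa rding's inequality. This shows that \eqref{e-mourre} and \eqref{e-M} hold for invariant vectors.

In the application of Mourre's theorem, in Section~\ref{s-eigen}, and in the computation of the index, the hypothesis on $F_\lambda$ entered only through these two inequalities. All the operators used there commute with $G$. So those arguments apply without change to the invariant subspaces.
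\end{proof}

\end{document}
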